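\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Skolem-Noether algebras and growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bre\v sar, Hanselka, Klep and Vol\v ci\v c proved that if $S$ is semilocal and $R$ is central simple, then every homomorphism $R\to R\otimes S$ is given by conjugation. Over an infinite field, we extend this theorem from dimension zero to every finite Gelfand-Kirillov dimension. Each simple factor $M_n(D)$ of $S/\rad(S)$ may be tensored with an arbitrary algebra of Gelfand-Kirillov dimension less than $n$, and the only obstruction to conjugacy is then a torsion class in $K_0(S)$. The bound is optimal. If $D$ is infinite-dimensional over its center and $n\ge2$, subexponential growth suffices. The main tool is a version of Bass' cancellation theorem in which a bound on growth replaces all commutativity and chain conditions.
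\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the range of validity of the Skolem-Noether theorem. Algebras and their homomorphisms are unital and defined over a field $F$, unadorned tensor products are taken over $F$, and modules are right modules. A central simple algebra is finite-dimensional with center $F$.

\begin{definition}[\cite{BHKV}]
Let $R$ be a central simple algebra and $S$ an algebra. Two homomorphisms $\varphi,\psi:R\to R\otimes S$ are {\bf conjugate} if $\psi(x)=u\varphi(x)u^{-1}$ for some invertible $u\in R\otimes S$ and all $x\in R$. We call $\varphi$ {\bf inner} if it is conjugate to $x\mapsto x\otimes1$. If all $\varphi$ are inner, for all $R$, then $S$ is a {\bf Skolem-Noether algebra}, or {\bf SN algebra}.
\end{definition}

Our starting point is the main result of \cite{BHKV}, Theorem 5.5 there.

\begin{theorem}\label{t:old}
{\bf (Bre\v sar-Hanselka-Klep-Vol\v ci\v c)} If $S/\rad(S)$ is a finite product of matrix algebras $M_{n_i}(D_i)$ over division algebras, that is, if $S$ is semilocal, then $S$ is an SN algebra.
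\end{theorem}

This is a statement about algebras of dimension zero. In positive dimension an obstruction appears, as Rosenberg and Zelinsky \cite{RZ} found for commutative $S$. The intertwiners
$$P_\varphi=\{c\in R\otimes S\mid \varphi(x)c=cx\text{ for all }x\in R\}$$
form a finitely generated projective $S$-module, and
$$\kappa(\varphi)=[P_\varphi]-[S]\in K_0(S)$$
is a torsion element which vanishes if $\varphi$ is inner; see Section \ref{s:prelim}. We will show that for a large class of algebras, containing the semilocal ones, there is no other obstruction.

The class is described by growth. Let $T$ be an algebra over a field $Z$. A {\bf frame} of $T$ is a finite-dimensional subspace $X$ containing $1$, and $X^N$ is the span of all products of $N$ elements of $X$. We say that $T$ has {\bf growth below $n$} if
$$\liminf_{N\to\infty}\frac{\dim_Z X^N}{N^n}=0\quad\text{for every frame }X.$$
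This holds whenever the Gelfand-Kirillov dimension satisfies $\GKdim_Z T<n$. We say that $T$ has {\bf subexponential growth} if $\lim_N(\dim_ZX^N)^{1/N}=1$ for every frame $X$.

\subsection*{Main results and guide to the paper}
Our main result is the following.

\begin{theorem}\label{t:main}
Let $S$ be an algebra with an ideal $J\subseteq\rad(S)$ such that
$$S/J\cong\prod_{i=1}^m M_{n_i}(D_i)\otimes_{Z_i}T_i,$$
where $D_i$ is a division algebra with center $Z_i$ and $T_i$ is a $Z_i$-algebra. Suppose that for each $i$ one of the following holds:
\begin{enumerate}
\item[(a)] $T_i$ is locally finite-dimensional;
\item[(b)] $Z_i$ is infinite and $T_i$ has growth below $n_i$;
\item[(c)] $Z_i$ is infinite, $\dim_{Z_i}D_i=\infty$, $n_i\ge2$, and $T_i$ has subexponential growth.
\end{enumerate}
Then, for every central simple algebra $R$, a homomorphism $\varphi:R\to R\otimes S$ is inner if and only if $\kappa(\varphi)=0$. Moreover, $S$ and all matrix algebras over $S$ are SN algebras if and only if $K_0(S)$ is torsion-free.
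\end{theorem}

Theorem \ref{t:old} is the case where $T_i=Z_i$ for all $i$, since then $K_0(S)$ embeds into $\mathbb Z^m$. The algebras $T_i$ need not be noetherian, PI, or finitely generated.

Section \ref{s:prelim} translates the problem into one of cancellation for projective modules. Section \ref{s:basic} contains the basic lemma. In Section \ref{s:poly} it is used to prove Theorem \ref{t:cancel}: over any algebra $T$ over an infinite field, stably free modules of rank greater than $\GKdim T$ are free. Section \ref{s:div} treats case (c). For a single factor of this type we obtain more, namely a classification of all homomorphisms up to conjugacy (Theorem \ref{t:class}). Section \ref{s:main} completes the proof of Theorem \ref{t:main} and applies it to graded algebras. Section \ref{s:ex} shows that the bounds on $n_i$ in (b) and (c) cannot be lowered, and records two questions that we could not settle.

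Let us indicate the closest earlier work. In the language of modules, Theorem \ref{t:old} is a uniqueness statement for $k$th roots. Such statements are known for modules with semilocal endomorphism rings \cite{FHLV}, and for finite algebras over commutative local-global rings \cite{EG}. In positive dimension, \cite[Theorem 8.1]{BHKV} shows that $M_n(F[\xi_1,\dots,\xi_s])$ is SN. Cancellation and stable range theorems in terms of Krull dimension are due to Bass \cite{Bas} for finite algebras over commutative noetherian rings, to Heitmann \cite{Hei} for commutative rings, and to Stafford \cite{St1,St3} for noetherian rings and certain PI rings; see also the survey \cite{Bel}. For polynomial rings over division rings, Stafford \cite{St2} gave bounds independent of the number of variables. We know of no earlier cancellation theorem for abstract algebras which assumes only finite Gelfand-Kirillov dimension.

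\section{Preliminaries}\label{s:prelim}

The facts in this section are standard Morita theory and module theory. We identify $R$ with $R\otimes1$. The first proposition goes back to \cite{RZ} in the commutative case.

\begin{proposition}\label{p:dict}
Let $R$ be a central simple algebra of dimension $d$ and let $S$ be an algebra. Then $\varphi\mapsto P_\varphi$ induces a bijection between the conjugacy classes of homomorphisms $R\to R\otimes S$ and the isomorphism classes of $S$-modules $P$ such that $R\otimes P\cong R\otimes S$ as $R\otimes S$-modules. In particular, $P_\varphi^d\cong S^d$, so $d\kappa(\varphi)=0$, and $\varphi$ is inner if and only if $P_\varphi\cong S$.
\end{proposition}

\begin{proof}
Make $R\otimes S$ into an $R$-bimodule by $x\cdot c\cdot y=\varphi(x)cy$. Since $R\otimes R^{\rm op}\cong{\rm End}_F(R)$, this bimodule is a direct sum of copies of $R$. As the center of $R$ is $F$, it follows that
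$$\mu_\varphi:R\otimes P_\varphi\to R\otimes S,\qquad x\otimes c\mapsto cx,$$
is bijective. This map is $R\otimes S$-linear, and it turns left multiplication by $y\in R$ on the first factor into left multiplication by $\varphi(y)$.

If $\psi=u\varphi u^{-1}$, then $P_\psi=uP_\varphi\cong P_\varphi$. Conversely, let $\sigma:P_\varphi\to P_\psi$ be an isomorphism. The automorphism $\mu_\psi(1\otimes\sigma)\mu_\varphi^{-1}$ of the module $R\otimes S$ is left multiplication by an invertible element $u$, and $u\varphi(y)=\psi(y)u$ for all $y\in R$. Finally, an isomorphism $\mu:R\otimes P\to R\otimes S$ turns the left action of $R$ on $R\otimes P$ into a homomorphism $\varphi:R\to R\otimes S$ with $P_\varphi=\mu(1\otimes P)$.

The last assertions follow by restricting scalars to $S$ and noting that the module attached to $x\mapsto x\otimes1$ is $1\otimes S$.
\end{proof}

\begin{corollary}\label{c:root}
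For an algebra $A$, the algebra $M_n(A)$ is SN if and only if, for all $k\ge1$ and all $A$-modules $Q$, $Q^k\cong A^{nk}$ implies $Q\cong A^n$.
\end{corollary}

\begin{proof}
The Morita equivalence between $M_k(A)$ and $A$ sends $M_k(F)\otimes Q$ to $Q^k$. So the case $n=1$ follows from Proposition \ref{p:dict}. The general case follows because the Morita equivalence between $M_n(A)$ and $A$ sends $M_n(A)$ to $A^n$.
\end{proof}

Let $J\subseteq\rad(S)$ be an ideal. For finitely generated projective $S$-modules $P$ and $Q$, Nakayama's lemma gives
\begin{equation}\label{nak}
P/PJ\cong Q/QJ\ \Longrightarrow\ P\cong Q;
\end{equation}
see \cite[(19.27)]{Lam2}. In particular, $K_0(S)$ embeds into $K_0(S/J)$.

A module $Q$ over a ring $A$ is {\bf stably free of rank $n$} if $Q\oplus A^s\cong A^{n+s}$ for some $s\ge1$. The next lemma is essentially due to Lam \cite{Lam1}.

\begin{lemma}\label{l:power}
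Suppose that all nonzero quotient rings of $A$ have invariant basis number. If $Q$ is stably free of rank $n\ge1$, then $Q^k\cong A^{nk}$ for some $k\ge1$.
\end{lemma}

\begin{proof}
Let $Q\oplus A^s\cong A^{n+s}$ and let $I$ be the trace ideal of $Q$. Since $QI=Q$, we have $(A/I)^s\cong(A/I)^{n+s}$, so $I=A$. Hence $A^s$ is a direct summand of some $Q^l$, and therefore $Q^l\oplus Q\cong Q^l\oplus A^n$. Using this $s$ times, we get $Q^{l+s}\cong Q^l\oplus A^{ns}\cong A^{n(l+s)}$.
\end{proof}

\section{Basic lemma}\label{s:basic}

Let $T$ be an algebra over a field $Z$. A cyclic module $M=eT$ has {\bf growth below $r$} if $\liminf_N\dim_Z(eX^N)/N^r=0$ for every frame $X$. For $r=0$ this means that $M=0$.

For a field extension $K$ of $Z$ and a $Z$-space $V$, write $V_K=V\otimes_ZK$. Every frame of the $K$-algebra $T_K$ is contained in $X_K$ for some frame $X$ of $T$, and $\dim_KeX_K^N=\dim_ZeX^N$.

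The first part of the lemma solves an equation with generic scalar coefficients. The second shows that one generic relation lowers growth by one.

\begin{lemma}\label{l:basic}
Let $M=eT$ have growth below $r\ge1$, and let $K=Z(\lambda_1,\dots,\lambda_r)$ be the field of rational functions in $r$ variables.
\begin{enumerate}
\item[(a)] For all $f\in M$ and $x_1,\dots,x_r\in T$ there are $t_1,\dots,t_r\in T_K$ such that
$$f=\sum_{i=1}^r ft_i(x_i-\lambda_i).$$
\item[(b)] Let $a_1,\dots,a_r\in M$ and $q=e-\sum_{i=1}^r\lambda_ia_i$. Then the $T_K$-module $M_K/qT_K$, generated by the image $\bar e$ of $e$, has growth below $r-1$ over $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $f=ey$ and take a frame $X$ containing $y,x_1,\dots,x_r$. The elements
$$fx_1^{j_1}\cdots x_r^{j_r},\qquad j_1+\dots+j_r\le N-1,$$
lie in $eX^N$, and there are $\binom{N-1+r}{r}\ge N^r/r!$ of them. So they are linearly dependent for some $N$. Thus $fp(x)=0$ for a nonzero polynomial $p$ over $Z$, where $p(x)$ is formed with the factors in the order displayed. Modulo the left ideal $\sum_iT_K(x_i-\lambda_i)$, the rightmost factor $x_i$ of a monomial can be replaced by the central element $\lambda_i$. Repeating this, we find $s_i\in T_K$ with
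$$p(\lambda)-p(x)=\sum_{i=1}^r s_i(x_i-\lambda_i).$$
Apply both sides to $f$ and set $t_i=p(\lambda)^{-1}s_i$.

(b) Write $a_i=ey_i$ with $y_i\in T$. Put
$$\nu=\lambda_1^{-1},\qquad L=Z(\nu\lambda_2,\dots,\nu\lambda_r),\qquad y=\sum_{i=1}^r\nu\lambda_iy_i\in T_L.$$
Then $\nu$ is transcendental over $L$ and $K=L(\nu)$. Since $\nu q=e(\nu-y)$, we have $\bar ey=\nu\bar e$, and hence $\bar ey^j=\nu^j\bar e$ for all $j\ge0$.

Let $X$ be any frame of $T$ containing the $y_i$. Choose $w_1,\dots,w_h\in X^N$ such that the $\bar ew_l$ form a $K$-basis of $\bar eX_K^N$. The elements
$$ey^jw_l\in eX_L^{2N},\qquad 0\le j<N,\quad 1\le l\le h,$$
have images $\nu^j\bar ew_l$ in $M_K/qT_K$. These images are linearly independent over $L$. Consequently,
$$N\dim_K\bar eX_K^N\le\dim_ZeX^{2N}.$$
For $N'\ge2$ and $N=\lfloor N'/2\rfloor$ this gives
$$\frac{\dim_K\bar eX_K^N}{N^{r-1}}\le3^r\,\frac{\dim_ZeX^{N'}}{(N')^r},$$
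and the right-hand side has lower limit $0$.
\end{proof}

\section{Algebras of polynomial growth}\label{s:poly}

In this section we prove the cancellation theorem behind case (b) of Theorem \ref{t:main}. An {\bf elementary operation} on a row $(a_0,\dots,a_r)$ of elements of a $T$-module replaces one entry $a_i$ by $a_i+a_jt$, where $j\ne i$ and $t\in T$. It does not change the submodule generated by the entries.

The substitution of $x_i-\lambda_i$ for $x_i$ in the next proof is modelled on the way Goodearl and Menal \cite{GM} establish stable range one for rings with many units.

\begin{proposition}\label{p:elem}
Let $T$ be an algebra over an infinite field $Z$, and let $M=eT$ have growth below $r\ge0$. If $a_0,\dots,a_r$ generate $M$, then finitely many elementary operations transform $(a_0,\dots,a_r)$ into a row whose last entry is $0$.
\end{proposition}

\begin{proof}
We use induction on $r$, for all infinite fields at once. If $r=0$, then $M=0$. Let $r\ge1$ and $K=Z(\lambda_1,\dots,\lambda_r)$. We first work over $T_K$.

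Write $e=\sum_{i=0}^ra_ix_i$ with $x_i\in T$, and set $f=a_0(x_0-1)$. Take $t_1,\dots,t_r$ from Lemma \ref{l:basic}(a). Since $f\in a_0T$, elementary operations replace $a_i$ by
$$b_i=a_i+ft_i,\qquad 1\le i\le r.$$
Further elementary operations replace $a_0$ by
\begin{align*}
q&=a_0+\sum_{i=1}^rb_i(x_i-\lambda_i)\\
&=a_0+f+\sum_{i=1}^ra_i(x_i-\lambda_i)=e-\sum_{i=1}^r\lambda_ia_i.
\end{align*}
The images of the $r$ elements $b_1,\dots,b_r$ generate $M_K/qT_K$, which has growth below $r-1$ by Lemma \ref{l:basic}(b). By induction, elementary operations on $(b_1,\dots,b_r)$ bring the last entry into $qT_K$. One more operation, using the entry $q$, makes it $0$.

Only finitely many elements of $T_K$ were used as multipliers. They lie in $T\otimes_ZC$, where $C=Z[\lambda_1,\dots,\lambda_r][p^{-1}]$ for some nonzero polynomial $p$. As $M\otimes_ZC$ embeds into $M_K$, the same operations produce the last entry $0$ in $M\otimes_ZC$. Since $Z$ is infinite, there is a point of $Z^r$ at which $p$ does not vanish. Evaluating at this point yields the required operations over $T$.
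\end{proof}

\begin{theorem}\label{t:cancel}
Let $T$ be an algebra over an infinite field, with growth below $n$. Let $P$ and $Q$ be $T$-modules, and suppose that $T^n$ is a direct summand of $P$. If $P\oplus T^s\cong Q\oplus T^s$ for some $s$, then $P\cong Q$. In particular, stably free $T$-modules of rank at least $n$ are free.
\end{theorem}

\begin{proof}
Cancelling one copy of $T$ at a time, we may assume that $s=1$. Write $P=T^n\oplus P'$. Then $Q$ is isomorphic to the kernel of an epimorphism
$$\alpha:T^{n+1}\oplus P'\to T.$$
Let $v_0,\dots,v_n$ be a basis of $T^{n+1}$. The images of the $\alpha(v_i)$ generate the cyclic module $T/\alpha(P')$, which has growth below $n$. Elementary operations turn a basis into a basis, so by Proposition \ref{p:elem} we may assume that $\alpha(v_n)\in\alpha(P')$. Then $\alpha$ is surjective on
$$P''=v_0T\oplus\dots\oplus v_{n-1}T\oplus P'\cong P.$$
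Choose $p\in P''$ with $\alpha(v_n+p)=1$. Both $P''$ and $\ker\alpha$ are complements of $(v_n+p)T$, so they are isomorphic.
\end{proof}

The following by-product is not needed later.

\begin{corollary}
An algebra $T$ of finite Gelfand-Kirillov dimension $g$ over an infinite field has Bass stable rank at most $\lfloor g\rfloor+2$.
\end{corollary}

\begin{proof}
Let $n=\lfloor g\rfloor+1$ and $a=(a_0,\dots,a_n)$, and suppose that $\sum_ia_iT+bT=T$. Proposition \ref{p:elem}, applied to $T/bT$, gives an invertible matrix $\varepsilon$ such that the last entry of $a\varepsilon$ lies in $bT$. Replacing this entry by $b$ produces a unimodular row of the form $a\varepsilon+bv$. Hence $a+bv\varepsilon^{-1}$ is unimodular.
\end{proof}

\section{Infinite-dimensional division algebras}\label{s:div}

Throughout this section $D$ is a division algebra with infinite center $Z$ and $\dim_ZD=\infty$, $T$ is a nonzero $Z$-algebra of subexponential growth, and
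$$A=D\otimes_ZT.$$
Every $A$-module is a right vector space over $D$. Its subspaces and their dimensions are understood in this sense.

Call a subset $U$ of a $Z$-space $W$ {\bf generic} if it is nonempty and, for all $w\in U$ and $u\in W$, we have $w+\zeta u\in U$ for all but finitely many $\zeta\in Z$. Two generic sets meet, as one sees on a line joining a point of one to a point of the other. So their intersection is generic.

A square matrix $H$ over $D$ has only finitely many eigenvalues in $Z$, because eigenvectors for distinct central eigenvalues are independent. Thus $1+\zeta H$ is invertible for all but finitely many $\zeta\in Z$. By considering an invertible submatrix of largest size, we deduce that for a $Z$-linear map from $W$ to a space of matrices over $D$, the set where the rank is maximal is generic.

The next lemma is a relative of Cohn's specialization lemma \cite{Coh}. The subspace in its proof is the limit of a Wong sequence, as in \cite{FR,IKQS}. Let $D\langle\xi\rangle$ be the free product over $Z$ of $D$ and the free algebra $Z\langle\xi_1,\dots,\xi_s\rangle$. We use Amitsur's theorem \cite{Ami}: since $\dim_ZD=\infty$, no nonzero element of $D\langle\xi\rangle$ vanishes at all points of $D^s$. For a set $W$ of linear maps and a subspace $B$, we write $WB=\sum_{w\in W}wB$.

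\begin{lemma}\label{l:wong}
Let $L(\xi)$ be a $p\times m$ matrix whose entries are sums of terms $c\xi_ic'$ with $c,c'\in D$. Regard the elements of $W=\{L(\lambda)\mid\lambda\in D^s\}$ as maps $D^m\to D^p$. If none of them is injective, then $wB=WB$ for some $w\in W$ and some nonzero subspace $B\subseteq D^m$.
\end{lemma}

\begin{proof}
Take $w\in W$ of maximal rank and put $E=\ker w\ne0$. Choose a matrix $\sigma$ with $w\sigma w=w$. Then $\pi=1-w\sigma$ is a projection whose kernel is the image of $w$. We first show that
\begin{equation}\label{sym}
\pi u(\sigma u)^jE=0\quad\text{for all }u\in W,\ j\ge0.
\end{equation}
Put $H=\sigma u$, and let $\zeta$ range over the infinitely many nonzero elements of $Z$ for which $g_\zeta=(1-\zeta H)^{-1}$ exists. We have
$$(w-\zeta u)g_\zeta=w-\zeta\pi ug_\zeta.$$
The images of $w$ and $\pi$ are complementary, so this map has kernel $E\cap\ker(\pi ug_\zeta)$. Its rank is at most that of $w$, whence $\pi ug_\zeta E=0$.

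Fix $0\ne e\in E$, and let $E'\subseteq\ker(\pi u)$ be the span of the nonzero vectors $e_\zeta=g_\zeta e$. Note that $He_\zeta=\zeta^{-1}(e_\zeta-e)$. If $e\notin E'$, then $H$ followed by the projection $E'\oplus eD\to E'$ is an endomorphism of $E'$ with infinitely many eigenvalues in $Z$, which is impossible. Hence $e\in E'$ and $HE'\subseteq E'$. This proves \eqref{sym}.

By \eqref{sym} and Amitsur's theorem, the entries of $\pi L(\xi)(\sigma L(\xi))^je$ are zero in $D\langle\xi\rangle$ for every $e\in E$. The homogeneous component of degree $j+1$ of $D\langle\xi\rangle$ is a direct sum of copies of the $(j+2)$-fold tensor power of $D$ over $Z$, one for each word of length $j+1$. So for any $\lambda^{(0)},\dots,\lambda^{(j)}\in D^s$ there is a well-defined additive map on this component with
$$c_0\xi_{i_0}c_1\cdots c_j\xi_{i_j}c_{j+1}\mapsto c_0\lambda^{(0)}_{i_0}c_1\cdots c_j\lambda^{(j)}_{i_j}c_{j+1}.$$
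Applying it, we get $\pi u_0\sigma u_1\cdots\sigma u_jE=0$ for all $u_0,\dots,u_j\in W$. Therefore the subspace $B=\sum_{j\ge0}(\sigma W)^jE$ satisfies $\pi WB=0$, and $WB=w\sigma WB\subseteq wB$.
\end{proof}

Call an $A$-module $P$ {\bf large} if there is an epimorphism $P^k\to A^{k+1}$ for some $k\ge1$. The next proposition deduces a comparison of modules from subexponential growth. A principle of this kind is known for group actions \cite{DZ}.

\begin{proposition}\label{p:onto}
Let $P$ be an $A$-module and let $W=\sum_{i=1}^sD\psi_i\subseteq\Hom_A(P,A)$. Suppose that some epimorphism $\Psi:P^k\to A^{k+1}$ has all its entries in $W$. Then there is a generic subset of $W$ consisting of epimorphisms $P\to A$.
\end{proposition}

\begin{proof}
If $B\subseteq P$ is a finite-dimensional subspace, then $WB\subseteq D\otimes_ZX$ for some frame $X$ of $T$, so $WB$ is finite-dimensional. Call $B$ {\bf tight} if $wB=WB$ for some $w\in W$. In that case the set of such $w$ is generic. Hence the sum of two tight subspaces is tight. If $B$ is tight and $t\in T$, then $Bt$ is a tight subspace, since $t$ commutes with $D$. Thus the union $P_\infty$ of all tight subspaces is a submodule of $P$, and $I=WP_\infty$ is a right ideal of $A$.

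If $1\in I$, then $1\in WB$ for a tight $B$, and every $w$ with $wB=WB$ is an epimorphism. So assume that $1\notin I$. The elements of $W$ induce maps from $\bar P=P/P_\infty$ to $\bar A=A/I$. We claim that
\begin{equation}\label{hall}
\dim E\le\dim WE\quad\text{for every finite-dimensional subspace }E\subseteq\bar P.
\end{equation}

Suppose that \eqref{hall} fails for $E$. Then no element of $W$ is injective on $E$. Lift a basis of $E$ to elements $p_l\in P$, and write $\psi_i(p_l)=\sum_ht_hc_{hil}$ with $t_h\in T$ and $c_{hil}\in D$. For $\lambda\in D^s$,
$$\Big(\sum_i\lambda_i\psi_i\Big)(p_l)=\sum_ht_h\sum_i\lambda_ic_{hil}.$$
On choosing a basis of $\sum_h\bar t_hD$, we see that the induced maps on $E$ have the form required in Lemma \ref{l:wong}. So there is a nonzero subspace $\bar B\subseteq E$ such that $w\bar B=W\bar B$ for some $w$, and hence for a generic set of $w\in W$.

Lift $\bar B$ to a finite-dimensional subspace $B\subseteq P$, and choose a tight $B'$ with $WB\cap I\subseteq WB'$. Take $w$ satisfying both $w\bar B=W\bar B$ and $wB'=WB'$. Then
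$$WB\subseteq wB+(WB\cap I)\subseteq wB+wB'.$$
Thus $B+B'$ is tight, so $\bar B=0$. This contradiction proves \eqref{hall}.

Choose preimages under $\Psi$ of the standard basis vectors of $A^{k+1}$, and let $q_1,\dots,q_m\in P$ be all their components. Take a frame $X$ with $\psi_i(q_l)\in D\otimes_ZX$ for all $i,l$. Put $A_N=D\otimes_ZX^N$ and $P_N=\sum_lq_lA_N$, and denote their images in $\bar A$ and $\bar P$ by bars. Then $\Psi(P_N^k)\supseteq A_N^{k+1}$ and $WP_N\subseteq A_{N+1}$. Since $\Psi$ induces a map $\bar P^k\to\bar A^{k+1}$, we obtain from \eqref{hall} that
$$(k+1)\dim\bar A_N\le k\dim\bar P_N\le k\dim\bar A_{N+1}.$$
As $\dim\bar A_0=1$, it follows that $\dim_ZX^N\ge(1+1/k)^N$ for all $N$. This contradicts subexponential growth.
\end{proof}

\begin{corollary}\label{c:large}
The following hold for $A$-modules.
\begin{enumerate}
\item[(a)] Every large module has $A$ as a direct summand.
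\item[(b)] If $P$ and $Q$ are large and $P\oplus A^s\cong Q\oplus A^s$, then $P\cong Q$.
\item[(c)] Every stably free module of rank $n\ge2$ is isomorphic to $A^n$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) is immediate from Proposition \ref{p:onto}.

(b) Adding a free summand preserves largeness, so we may assume that $s=1$. View $P$ and $Q$ as the kernels of two epimorphisms $\alpha,\beta:V\to A$ defined on the same module $V$. They are direct summands of $V$. Choose epimorphisms showing that $P$ and $Q$ are large, extend their entries to $V$, and let $W\subseteq\Hom_A(V,A)$ be the left $D$-span of the extensions.

Apply Proposition \ref{p:onto} to the restrictions of $W$ to $P$ and to $Q$. The preimages in $W$ of the resulting generic sets are generic, so some $w\in W$ satisfies $wP=wQ=A$. Then $V=P+\ker w$, so $\alpha(\ker w)=A$. The epimorphisms $w:P\to A$ and $\alpha:\ker w\to A$ both split and have kernel $P\cap\ker w$. Hence $P\cong\ker w$, and in the same way $Q\cong\ker w$.

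(c) Let $\bar A$ be a nonzero quotient ring of $A$, and suppose that there is an epimorphism $\bar A^s\to\bar A^{s+1}$. Take a frame $X$ such that the entries of a right inverse lie in the image of $D\otimes_ZX$. The images $\bar A_N$ of $D\otimes_ZX^N$ then satisfy $(s+1)\dim\bar A_N\le s\dim\bar A_{N+1}$, contrary to subexponential growth. So Lemma \ref{l:power} applies to $A$. It shows that a stably free module of rank $n\ge2$ is large. Since $A^n$ is large too, (b) finishes the proof.
\end{proof}

We can now describe all homomorphisms, inner or not.

\begin{theorem}\label{t:class}
Let $S=M_n(D)\otimes_ZT$ with $n\ge2$, and let $R$ be a central simple algebra. Then $\kappa$ induces a bijection from the set of conjugacy classes of homomorphisms $R\to R\otimes S$ onto
$$\ker\big(K_0(S)\to K_0(R\otimes S)\big).$$
In particular, $S$ is an SN algebra if and only if $K_0(S)$ is torsion-free.
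\end{theorem}

\begin{proof}
Let $d=\dim_FR$. We use the Morita equivalences between $S$ and $A$ and between $R\otimes S$ and $R\otimes A$. By Proposition \ref{p:dict}, the conjugacy classes correspond to the isomorphism classes of $A$-modules $Q$ with $R\otimes Q\cong(R\otimes A)^n$, and $\kappa$ becomes $Q\mapsto[Q]-n[A]$. This element lies in the kernel of $K_0(A)\to K_0(R\otimes A)$. Each such $Q$ is large, because $Q^d\cong A^{nd}$. So $\kappa$ is injective by Corollary \ref{c:large}(b).

Let $x$ lie in the kernel. Restriction of scalars shows that $dx=0$. Write $x=[Q]-m[A]$, with $Q$ finitely generated projective and $m\ge n$ as small as possible. Then $Q^d$ is stably free of rank $md$, so $Q^d\cong A^{md}$ by Corollary \ref{c:large}(c). Thus $Q$ is large, and has $A$ as a direct summand. By minimality, $m=n$. Now $R\otimes Q$ is stably free of rank $n$ over $R\otimes A=D\otimes_Z(R\otimes T)$, and the $Z$-algebra $R\otimes T$ has subexponential growth. Corollary \ref{c:large}(c) gives $R\otimes Q\cong(R\otimes A)^n$, which proves surjectivity.

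For the last assertion, note that the kernel is always a torsion group, and that for $R=M_k(F)$ it consists of all elements killed by $k$.
\end{proof}

\section{Beyond semilocal algebras}\label{s:main}

We begin with two observations on growth. First, an algebra of growth below $1$ is locally finite-dimensional, since a strictly increasing chain $X\subset X^2\subset\cdots$ has $\dim X^N\ge N$. Second, growth below $n$ implies subexponential growth, since $\dim X^N$ is submultiplicative and so $\lim_N(\dim X^N)^{1/N}$ exists.

\begin{proof}[Proof of Theorem \ref{t:main}]
If $\varphi$ is inner, then $\kappa(\varphi)=0$. Conversely, let $\kappa(\varphi)=0$, so that $P_\varphi$ is stably free of rank $1$. By Proposition \ref{p:dict} we must show that $P_\varphi\cong S$. By \eqref{nak} this may be checked over $S/J$, and hence over each factor $M_n(A)$, where $A=D\otimes_ZT$. By Morita equivalence it suffices to prove that every stably free $A$-module $Q$ of rank $n$ is isomorphic to $A^n$.

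In case (a), write $Q$ as the kernel of a right invertible $s\times(n+s)$ matrix. This matrix and a right inverse have entries in $A'=D\otimes_ZT'$ for a finite-dimensional subalgebra $T'$ of $T$. So $Q$ is induced from a stably free $A'$-module of rank $n$. As $A'$ is artinian, that module is isomorphic to $(A')^n$ by the Krull-Schmidt theorem.

Case (c) is Corollary \ref{c:large}(c).

In case (b), if $\dim_ZD<\infty$, then the $Z$-algebra $A$ has growth below $n$ and Theorem \ref{t:cancel} applies. If $\dim_ZD=\infty$, the two observations above put us in case (a) when $n=1$ and in case (c) when $n\ge2$. This proves the first assertion.

Each $M_l(S)$ also satisfies the hypotheses of the theorem, and $K_0(M_l(S))\cong K_0(S)$. If this group is torsion-free, then $\kappa$ always vanishes, so $M_l(S)$ is SN. Conversely, suppose that all $M_l(S)$ are SN, and let $x\in K_0(S)$ satisfy $kx=0$ with $k\ge1$. Write $x=[Q]-l[S]$ with $l\ge1$. After adding a free summand to $Q$ and increasing $l$, we have $Q^k\cong S^{lk}$. Corollary \ref{c:root} gives $Q\cong S^l$, so $x=0$.
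\end{proof}

By \cite[Proposition 3.3]{BHKV}, the SN property determines the automorphisms of $R\otimes S$ in the following way.

\begin{corollary}
Let $S$ be as in Theorem \ref{t:main}, with $K_0(S)$ torsion-free, and let $R$ be central simple. Then every automorphism of $R\otimes S$ has the form $z\mapsto u\,({\rm id}_R\otimes\sigma)(z)\,u^{-1}$, where $u\in R\otimes S$ is invertible and $\sigma$ is an automorphism of $S$.
\end{corollary}

For graded algebras in characteristic zero, no assumption on $K_0$ is needed.

\begin{corollary}
Let $F$ have characteristic $0$, let $B$ be an artinian algebra, and let $T=T_0\oplus T_1\oplus\cdots$ be a graded algebra with $T_0$ finite-dimensional.
\begin{enumerate}
\item[(a)] If $n>\GKdim T$, then $M_n(B\otimes T)$ is an SN algebra.
\item[(b)] If $T$ has subexponential growth, and $B$ is simple, infinite-dimensional over its center, and not a division algebra, then $B\otimes T$ is an SN algebra.
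\end{enumerate}
\end{corollary}

\begin{proof}
By Weibel's theorem \cite{Wei}, if $G=G_0\oplus G_1\oplus\cdots$ is a graded algebra over a field of characteristic $0$, then $K_0(G)$ is the direct sum of $K_0(G_0)$ and a vector space over that field. For $G=B\otimes T$ the algebra $G_0=B\otimes T_0$ is artinian, so $K_0(G)$ is torsion-free.

Write $B/\rad(B)=\prod_iM_{m_i}(D_i)$, and let $Z_i$ be the center of $D_i$. The ideal $\rad(B)\otimes T$ of $G$ is nilpotent, with quotient
$$\prod_iM_{m_i}(D_i)\otimes_{Z_i}(Z_i\otimes T).$$
The growth of $Z_i\otimes T$ over $Z_i$ is that of $T$ over $F$. The two assertions now follow from cases (b) and (c) of Theorem \ref{t:main}, respectively.
\end{proof}

\section{Sharpness}\label{s:ex}

The first example shows that in Theorem \ref{t:main}(b), growth below $n$ cannot be weakened to $\dim X^N=O(N^n)$.

\begin{example}
Let $F=\mathbb R$, let $n\ge2$ be even, and let
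$$T=\mathbb R[\xi_0,\dots,\xi_n]/(\xi_0^2+\dots+\xi_n^2-1).$$
Then $\dim X^N=O(N^n)$ for every frame $X$. The kernel $Q$ of $(\xi_0,\dots,\xi_n):T^{n+1}\to T$ is stably free of rank $n$. It is not free, because every continuous tangent vector field on the $n$-sphere has a zero. By Lemma \ref{l:power}, $Q^k\cong T^{nk}$ for some $k$. By Proposition \ref{p:dict} and Morita equivalence, $Q$ defines a homomorphism
$$\varphi:M_k(\mathbb R)\to M_k(\mathbb R)\otimes M_n(T)$$
which has $\kappa(\varphi)=0$ but is not inner. By \cite{Swa}, $K_0(T)$ is isomorphic to the real topological $K$-group of the sphere, which is $\mathbb Z^2$ when $4$ divides $n$. For these $n$, the algebra $M_n(T)$ is not SN, whereas $M_l(T)$ is SN for every $l>n$.
\end{example}

The second example shows that $n\ge2$ is needed in Theorems \ref{t:main}(c) and \ref{t:class}.

\begin{example}
Let $D$ be any noncommutative division algebra and $A=D[\xi_1,\xi_2]$. Then $K_0(A)\cong K_0(D)\cong\mathbb Z$ by Grothendieck's theorem. Ojanguren and Sridharan \cite{OS} constructed a nonfree module $Q$ with $Q\oplus A\cong A^2$. Since $A$ is noetherian, Lemma \ref{l:power} gives $Q^k\cong A^k$ for some $k$. By Corollary \ref{c:root}, $A$ is not an SN algebra.
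\end{example}

Two questions remain open. We do not know whether cases (b) and (c) of Theorem \ref{t:main} hold when $Z_i$ is finite; both proofs choose scalars outside an exceptional set. We also do not know whether the full classification of Theorem \ref{t:class} holds in case (b) when $D$ is finite-dimensional over its center. There we have shown that the homomorphisms with $\kappa(\varphi)=0$ are exactly the inner ones, but we have not determined the other fibers of $\kappa$.

\end{document}
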